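\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newtheorem*{mainQ}{Main Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\RSize}{\mathsf{RSize}}
\newcommand{\info}{\mathsf{info}}
\newcommand{\suc}{\mathsf{success}}
\newcommand{\negl}{\mathsf{negl}}
\newcommand{\wc}{\mathsf{wc}}
\newcommand{\cP}{\mathcal{P}}
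\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Amortization for the Information Complexity of Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Ben-David, and Blais (2026) proved that, under a fixed input distribution, solving each of $n$ copies of a Boolean function with probability $\gamma$ takes randomized decision trees of size $2^{n\,\IC_\gamma+o(n)}$, where $\IC_\gamma$ is the information complexity of one copy. We strengthen this theorem in three ways. The first two hold for all relations, and on worst-case inputs as well as under a fixed distribution.

\paragraph{Amortization for every number of copies.} Size $2^{(n+1/\epsilon)\IC_\gamma}$ suffices for success probability $\gamma-\epsilon$ on each copy, whatever the value of $n$ and the input length. The term $1/\epsilon$ is optimal up to a constant factor. For $n=1$ this also improves the known loss in compression from $4/\epsilon^2$ to $1+1/\epsilon$.

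\paragraph{Size up to a constant factor.} For each relation and all but finitely many $\gamma$, the optimal size for success probability $\gamma$ is $\Theta(2^{n\,\IC_\gamma})$.

\paragraph{The exact second-order term.} The exceptions cannot be removed. Under a fixed distribution we classify every $\gamma<1$: the logarithm of the size exceeds $n\,\IC_\gamma$ either by $O(1)$ or by an explicit multiple of $\sqrt n$, up to $o(\sqrt n)$.
\end{abstract}

\clearpage
{\small\tableofcontents}
\clearpage

\section{Introduction}

An information measure is most useful when it equals the per-instance cost of a computational task. Braverman and Rao~\cite{BR11} proved such an identity for communication under a fixed input distribution, and Braverman~\cite{Bra15} proved one for worst-case inputs. For query algorithms, Agarwal, Ben-David, and Blais~\cite{ABB26} recently found that the matching cost is the logarithm of the \emph{size} of the decision tree, that is, of its number of leaves.

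For a randomized decision tree $R$ and an input distribution $\mu$, let $\info^\mu(R)$ be the entropy of the leaf reached by $x\sim\mu$, averaged over the trees in $R$. The information complexity $\IC^\mu_\gamma(f)$ is the least value of $\info^\mu(R)$ among those $R$ that compute $f$ with probability at least $\gamma$ under $\mu$. Let $\RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)$ be the least $S$ for which some distribution over trees of size at most $S$ answers each of $n$ independent instances correctly with probability at least $\gamma$. For Boolean $f$, the following two results are proved in~\cite{ABB26}.

\begin{description}
\item[Amortization.] For $\gamma<1$,
\begin{equation}\label{eq:oldamort}
\log\RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)=n\,\IC^\mu_\gamma(f)+o(n).
\end{equation}
\item[Compression.] For a single copy and $0<\epsilon\le\gamma-\frac12$,
\begin{equation}\label{eq:oldcomp}
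\log\RSize^\mu_{\gamma-\epsilon}(f)\le (2/\epsilon)^2\,\IC^\mu_\gamma(f).
\end{equation}
\end{description}

The proof of \eqref{eq:oldamort} uses typical sequences. It gives no rate of convergence, it needs $n$ to be large in terms of $f$, and it needs the algorithm to know $\mu$. This leaves the following question.

\begin{mainQ}
How close is the optimal tree size for $n$ copies to $2^{n\,\IC}$, both under a fixed distribution and on worst-case inputs?
\end{mainQ}

Other work on many copies of a query problem treats different regimes. The direct product theorems of~\cite{Dru12,BB25,ABB26} ask for all $n$ answers to be correct at once, and lose constant factors in the depth or in the logarithm of the size. Suruga~\cite{Sur24,Sur26} determined first-order amortized limits for depth. Belov, Erkhov, and Osinenko~\cite{BEO26} determined the logarithm of the optimal joint success probability up to $O(\log n)$ under a bound on depth. To our knowledge, \eqref{eq:oldamort} and \eqref{eq:oldcomp} are the best previous bounds on size in terms of information.

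\subsection{Our Results}

We work with relations. Each input $x$ in a set $\cX\subseteq\{0,1\}^k$ has a nonempty set $f(x)$ of valid outputs in a finite alphabet. To treat fixed distributions and worst-case inputs together, let $\cP$ be a finite nonempty set of distributions on $\cX$. A randomized tree is \emph{$\gamma$-correct} if its output is valid with probability at least $\gamma$ under every $\nu\in\cP$. Define
\begin{equation}\label{eq:defI}
I(\gamma)=\max_{\mu\in\conv\cP}\ \min_{R\ \gamma\text{-correct}}\info^\mu(R).
\end{equation}
A randomized tree on $n$ inputs has \emph{per-copy success} $\gamma$ if, for all $\nu_1,\dots,\nu_n\in\cP$ and every $i$, its $i$th output is valid with probability at least $\gamma$ under $\nu_1\times\dots\times\nu_n$. Let $S_n(\gamma)$ be the least $S$ for which a distribution over trees of size at most $S$ has per-copy success $\gamma$. There are two main cases.

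\begin{itemize}
\item If $\cP=\{\mu\}$, then $I(\gamma)=\IC^\mu_\gamma(f)$ and $S_n(\gamma)=\RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)$.
\item If $\cP$ consists of all point masses, correctness is required on every input. We then write $I(\gamma)=\IC^{\wc}_\gamma(f)$ and $S_n(\gamma)=\RSize_{\gamma^{\otimes n}}(f^n)$.\footnote{The measure $\IC^{\wc}$ is the query analogue of the prior-free information complexity of~\cite{Bra15}. The distribution-free measure defined in~\cite{ABB26} is $\sup_\mu\IC^\mu_\gamma(f)$, where the error is also averaged over $\mu$.}
\end{itemize}

\subsubsection*{Amortization for Every Number of Copies}

Our first theorem contains both \eqref{eq:oldamort} and \eqref{eq:oldcomp}, and has no hidden constants.

\begin{restatable}[Finite Amortization]{theorem}{finiteamort}\label{thm:finite}
For every relation $f$, every $\cP$, every $n\ge1$, and all $0<\epsilon\le\gamma\le1$,
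\[
\log S_n(\gamma)\ge n\,I(\gamma)
\qquad\text{and}\qquad
\log S_n(\gamma-\epsilon)\le\Big(n+\frac1\epsilon\Big)I(\gamma).
\]
\end{restatable}

The first inequality follows by the additivity argument of~\cite{ABB26}; the second is the new part. It says that an extra error of $\epsilon$ per copy turns expected information into worst-case size at the price of $1/\epsilon$ additional copies, however large $n$ is. Taking $n=1$ replaces $(2/\epsilon)^2$ in \eqref{eq:oldcomp} by $1+1/\epsilon$. Taking $\epsilon$ of order $1/\sqrt n$ gives the following.

\begin{restatable}{corollary}{sqrtcor}\label{cor:sqrt}
For every $f$, $\cP$, and $\gamma<1$, we have $\log S_n(\gamma)=n\,I(\gamma)+O(\sqrt n)$. Moreover, for every partial Boolean function $f$ and every $n\ge1$,
\[
n\,\IC^{\wc}_{2/3}(f)\le\log\RSize_{(2/3)^{\otimes n}}(f^n)\le(n+43\sqrt n)\,\IC^{\wc}_{2/3}(f).
\]
\end{restatable}

\subsubsection*{Size up to a Constant Factor}

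The strongest form of amortization one could ask for is that the size itself, rather than its logarithm, be $\Theta(2^{nI(\gamma)})$. Source coding gives little reason to expect this: under an average distortion constraint, optimal fixed-rate codes typically waste $\Theta(\log n)$ bits~\cite{ZYW97}. For decision trees, however, it is almost always true.

\begin{restatable}[Amortization up to a Constant Factor]{theorem}{constamort}\label{thm:const}
For every relation $f$ and every $\cP$, all but finitely many $\gamma\in(0,1)$ have the following property. There is a constant $K=K(f,\cP,\gamma)$ such that for every $n\ge1$,
\[
2^{nI(\gamma)}\le S_n(\gamma)\le K\cdot2^{nI(\gamma)}.
\]
\end{restatable}

\subsubsection*{The Exact Second-Order Term}

For a fixed distribution we can say exactly when the conclusion of \cref{thm:const} fails, and by how much. In this case $I$ is convex and piecewise linear, and we call its points of non-differentiability \emph{corners}. The \emph{surprisal} of a leaf $\ell$ is $-\log\mu(\ell)$, where $\mu(\ell)$ is the probability of reaching it. If $I(\gamma)=0$ then $S_n(\gamma)=1$, so we leave that case aside.

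\begin{restatable}[Second-Order Amortization]{theorem}{secondorder}\label{thm:second}
Let $\cP=\{\mu\}$, let $\gamma\in(0,1)$ satisfy $I(\gamma)>0$, and let $\lambda_-\le\lambda_+$ be the left and right derivatives of $I$ at $\gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_-=\lambda_+$, then $S_n(\gamma)=\Theta(2^{nI(\gamma)})$.
\item If $\lambda_-<\lambda_+$, there are deterministic trees with success probability $\gamma$ and information cost $I(\gamma)$. Let $\sigma^2$ be the least variance of the surprisal of such a tree. If $\sigma=0$, then $S_n(\gamma)=2^{nI(\gamma)}$. Otherwise
\[
\log S_n(\gamma)=n\,I(\gamma)+z\sigma\sqrt n+o(\sqrt n),
\]
where $z>0$ is the unique solution of $\lambda_-\E(z-Z)^+=\lambda_+\E(Z-z)^+$ for a standard normal $Z$.
\end{enumerate}
\end{restatable}

\subsubsection*{Optimality}

The term $1/\epsilon$ in \cref{thm:finite}, the order $\sqrt n$ in \cref{cor:sqrt}, and both the exceptions and the dependence on $f$ in \cref{thm:const} are necessary.

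\begin{restatable}{theorem}{optimality}\label{thm:opt}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $n\ge1$ and $0<\epsilon\le1/(64\sqrt n)$, there are a total Boolean function and a distribution $\mu$ for which, with $\cP=\{\mu\}$, we have $I(1)>0$ and $\log S_n(1-\epsilon)\ge\big(n+\frac1{1400\epsilon}\big)I(1)$.
\item A partial Boolean function $f$ on $12$ bits has $\log\RSize_{(2/3)^{\otimes n}}(f^n)=n\,\IC^{\wc}_{2/3}(f)+\Theta(\sqrt n)$.
\item For the parity of $k$ uniform bits, $\gamma=\frac23$ is not a corner, but $S_n(\frac23)\ge\frac16\,2^{2k/3}\cdot2^{nI(2/3)}$ for infinitely many $n$.
\end{enumerate}
\end{restatable}

One case remains unclassified. For worst-case inputs, at the finitely many exceptional $\gamma$, we prove that the second-order term is $O(\sqrt n)$ and that this order can occur. We do not have a general formula for it.

\subsection{Proof Overviews}

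As in~\cite{ABB26}, we charge each leaf its surprisal and shrink trees by deleting expensive leaves. A tree in which every leaf costs at most $B$ has size at most $2^B$. A minimax argument provides one cost function whose expectation is at most $I(\gamma)$ under every $\nu\in\cP$. The upper bounds then become problems of spending a hard budget on $n$ tasks with random costs.

\paragraph{Finite amortization.} The costs may have arbitrarily heavy tails, so concentration does not give a bound that is uniform in $f$. We process the copies in random order and let each use the budget left over by its predecessors. The balance dominates Lindley's recursion from queueing theory~\cite{Lin52}. Time reversal and Wald's argument then bound the probability that a given copy is cut short, using first moments only.

\paragraph{Size up to a constant factor.} We correct the fluctuations of the total cost by raising the success probability when the budget is in surplus and lowering it when the budget is in deficit. This idea comes from online resource allocation. There, feedback gives bounded loss when the underlying linear program is nondegenerate~\cite{JK12}, and a loss of order $\sqrt n$ against that program can occur when it is degenerate; see~\cite{AG19,BW20}. Our setting adds two difficulties. The input is adversarial, so the correction may move the cost in the wrong direction. Also, every individual copy needs its own guarantee.

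\paragraph{The second-order term.} At a corner, a surplus buys success at rate $1/\lambda_+$, while a deficit loses it at the larger rate $1/\lambda_-$. Balancing the two over a Gaussian fluctuation gives $z$. The lower bound must allow arbitrary interleaving of the copies, which we handle with single-copy value functions and a martingale central limit theorem.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base $2$, and $t^+=\max\{t,0\}$. We use the minimax theorem for continuous convex--concave functions on compact convex sets, Azuma's inequality, and the following facts.

\begin{fact}[Hoeffding's Inequality~\cite{Hoe63}]\label{fact:hoeffding}
Let $Y$ be a sum of $m$ values in $[-M,M]$ that are either independent or sampled without replacement from a finite list. Then $\Pr[|Y-\E Y|\ge tm]\le2e^{-t^2m/(2M^2)}$ for all $t>0$.
\end{fact}

\begin{fact}[Martingale Central Limit Theorem; see {\cite[Corollary 3.1]{HH80}}]\label{fact:clt}
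For each $n$, let $M_n$ be the final value of a finite martingale that starts at $0$, with increments bounded by a constant independent of $n$. Suppose that the sum of the conditional variances of the increments, divided by $n$, converges in probability to a constant $\sigma^2$. Then $M_n/\sqrt n$ converges in distribution to $N(0,\sigma^2)$.
\end{fact}

\begin{fact}[{\cite[Lemma 3.2]{Dru12}}]\label{fact:indep}
Run a deterministic tree on $n$ independent inputs. Given the answers to its queries so far, the inputs remain independent, and each has its original distribution conditioned on the bits read from it.
\end{fact}

\subsection{Pruning and Counting Leaves}

We assume that no tree queries a bit twice on one path, so there are finitely many trees on a given set of bits. A randomized tree $R$ is a probability vector $(R_T)$ indexed by these trees. We write $L_T(x)$ for the leaf of $T$ reached by $x$, and $T(x)$ for its output. We write $\suc^\nu(R)$ for the probability that $T(x)\in f(x)$ when $T\sim R$ and $x\sim\nu$.

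Let $A$ be a nonempty set of leaves of $T$. To \emph{prune $T$ to $A$}, delete every subtree with no leaf in $A$, and then contract every node with only one child. The result is a decision tree whose leaves are the elements of $A$. An input that reached a leaf in $A$ still reaches that leaf. Every other input is diverted to some leaf in $A$.

A tree is \emph{weighted} if its leaves have costs in $[0,\infty]$ that satisfy $\sum_\ell2^{-\mathrm{cost}(\ell)}\le1$. A single leaf of cost $0$ is a weighted tree. When we prune a weighted tree, the remaining leaves keep their costs.

\begin{lemma}\label{lem:kraft}
Pruning a weighted tree gives a weighted tree. So does attaching a weighted tree to each of its leaves and adding the costs. A weighted tree whose costs are all at most $B$ has size at most $2^B$.
\end{lemma}
\begin{proof}
Pruning removes terms from the sum. Attaching a tree to a leaf multiplies the term of that leaf by a number that is at most $1$. If all costs are at most $B$, every term is at least $2^{-B}$.
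\end{proof}

\subsection{Information Complexity and Leaf Costs}\label{sec:costs}

The information cost
\[
\info^\mu(R)=\E_{T\sim R,\,x\sim\mu}\big[-\log\mu(L_T(x))\big]
\]
is continuous, linear in $R$, and concave in $\mu$. The $\gamma$-correct randomized trees form a nonempty polytope. By the minimax theorem, there is a $\gamma$-correct $R^*$ with $\info^\mu(R^*)\le I(\gamma)$ for all $\mu\in\conv\cP$. We call any such $R^*$ \emph{optimal for $\gamma$}. Mixing optimal trees shows that $I$ is convex on $[0,1]$. It is also nondecreasing, with $I(0)=0$ and $I(1)\le k$.

Fix an optimal $R^*$ and a distribution $\mu^*$ that attains the maximum in \eqref{eq:defI}, so that $\info^{\mu^*}(R^*)=I(\gamma)$. Give each leaf $\ell$ the cost $-\log\mu^*(\ell)$. This makes every tree weighted. Write $c(T,x)$ for the cost of $L_T(x)$. The next lemma is a form of the duality between maximum entropy and minimax code length~\cite{Top79}.

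\begin{lemma}\label{lem:cost}
For every $\nu\in\cP$, we have $\E_{T\sim R^*,\,x\sim\nu}[c(T,x)]\le I(\gamma)$.
\end{lemma}
\begin{proof}
Put $F(\nu,\mu)=\E_{T\sim R^*,\,x\sim\nu}[-\log\mu(L_T(x))]$ and $\mu_t=(1-t)\mu^*+t\nu$ for $0<t<1$. Nonnegativity of relative entropy gives $F(\mu^*,\mu_t)\ge F(\mu^*,\mu^*)=I(\gamma)$. Hence
\[
I(\gamma)\ge\info^{\mu_t}(R^*)=(1-t)F(\mu^*,\mu_t)+tF(\nu,\mu_t)\ge(1-t)I(\gamma)+tF(\nu,\mu_t).
\]
So $F(\nu,\mu_t)\le I(\gamma)$, and we let $t\to0$.
\end{proof}

In particular, $c(T,x)$ is finite whenever $T\in\supp R^*$ and $x$ lies in the support of some $\nu\in\cP$. If $I(\gamma)=0$, all these costs are $0$. Each $T\in\supp R^*$ then sends all such inputs to a single leaf, and so $S_n(\gamma)=1$ for every $n$. In the upper bounds below we may therefore assume $I(\gamma)>0$.

\section{Amortization for Every Number of Copies}\label{sec:finite}

\subsection{Proof Overview}

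For the upper bound in \cref{thm:finite}, each copy receives an allowance $d$ slightly larger than $I(\gamma)$, and unspent allowances are saved. A copy is cut short only if its cost exceeds the available balance. At a uniformly random time, the probability of this event is at most $1/n$ times the expected first passage time of a walk with upward drift. The walk can fall by any amount, but it rises by at most $d$ in one step. It therefore cannot overshoot by much, which is all that Wald's argument needs.

\subsection{Upper Bound on Size}

\begin{lemma}\label{lem:upper}
For $0<\epsilon\le\gamma\le1$, we have $\log S_n(\gamma-\epsilon)\le(n+1/\epsilon)I(\gamma)$.
\end{lemma}
\begin{proof}
Write $I=I(\gamma)>0$ and $d=I+I/(\epsilon n)$. Sample $T_1,\dots,T_n$ independently from $R^*$, and sample a uniformly random order of the copies. Start with balance $W=0$, and process each copy $j$ in turn as follows.
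\begin{enumerate}[noitemsep]
\item Add $d$ to $W$.
\item Prune $T_j$ to its leaves of cost at most $W$. If there are none, use a single leaf of cost $0$ with an arbitrary output instead.
\item Run this tree on $x_j$, give its output, and subtract the cost of the leaf reached from $W$.
\end{enumerate}
The balance never becomes negative, so the total cost is at most $nd$. By \cref{lem:kraft}, every choice of the randomness gives a tree of size at most $2^{nd}=2^{(n+1/\epsilon)I}$.

Now fix $\nu_1,\dots,\nu_n\in\cP$ and a copy $i$. The variables $c_j=c(T_j,x_j)$ are nonnegative, mutually independent, and independent of the order. Each has mean at most $I$ by \cref{lem:cost}. Say that copy $i$ is \emph{cut} if $c_i$ exceeds the balance in its step 2. If it is not cut, its output is $T_i(x_i)$. It thus suffices to show that copy $i$ is cut with probability at most $\epsilon$.

Let $j_1,\dots,j_{n-1}$ be the order of the other copies. The number $t$ of copies that precede $i$ is uniform on $\{0,\dots,n-1\}$ and independent of this order. The payment for any copy $j$ is at most $c_j$ and at most the available balance. Processing it therefore changes the balance from $W$ to at least $(W+d-c_j)^+$. By induction, the balance after the first $t$ copies is at least
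\[
\max_{0\le s\le t}\ \sum_{r=t-s+1}^{t}(d-c_{j_r}).
\]
For fixed $t$, reversing $j_1,\dots,j_t$ leaves the distribution of the order unchanged. So, with $Y_s=\sum_{r=1}^s(d-c_{j_r})$,
\[
\Pr[i\text{ is cut}]\le\frac1n\sum_{t=0}^{n-1}\Pr\Big[\max_{0\le s\le t}Y_s<c_i-d\Big]=\frac{\E\tau}{n}.
\]
Here $\tau$ is the first $s\in\{0,\dots,n-1\}$ with $Y_s\ge c_i-d$, or $\tau=n$ if there is none.

Extend the walk by $Y_n=Y_{n-1}+d-I$. We claim that $Y_\tau\le c_i$. If $\tau=0$, this holds because $c_i\ge0$. Otherwise $Y_{\tau-1}<c_i-d$ and the last increment is at most $d$. Given $c_i$ and the order, the increments are independent and have mean at least $d-I$. Optional stopping now gives
\[
(d-I)\E\tau\le\E Y_\tau\le\E c_i\le I.
\]
Since $d-I=I/(\epsilon n)$, we obtain $\E\tau\le\epsilon n$.
\end{proof}

\subsection{Lower Bound on Size}

The following is the embedding argument of~\cite{ABB26}, adapted to general $\cP$.

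\begin{lemma}\label{lem:lower}
For every $\gamma\in[0,1]$, we have $\log S_n(\gamma)\ge nI(\gamma)$.
\end{lemma}
\begin{proof}
Let $B$ have per-copy success $\gamma$ and be supported on trees of size at most $S$. Let $A_i$ place its input in position $i$, sample the other inputs from $\mu^*$, and return the $i$th output of $B$. Since $\mu^*\in\conv\cP$, the randomized tree $A_i$ is $\gamma$-correct. Hence $\info^{\mu^*}(A_i)\ge I(\gamma)$.

Each leaf of a tree in $B$ is a product $\ell_1\times\dots\times\ell_n$ of subcubes. When the inputs other than $x_i$ are fixed, the leaf of the restricted tree reached by $x_i$ is the subcube $\ell_i$. Therefore, with all inputs drawn from $\mu^*$,
\[
nI(\gamma)\le\sum_{i=1}^n\info^{\mu^*}(A_i)=\E\Big[-\sum_{i=1}^n\log\mu^*(\ell_i)\Big]=\info^{(\mu^*)^n}(B)\le\log S.\qedhere
\]
\end{proof}

\Cref{lem:upper,lem:lower} together prove \cref{thm:finite}.

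\subsection{Removing the Loss in Success Probability}

\sqrtcor*
\begin{proof}
The lower bounds are \cref{lem:lower}. Take $\epsilon=(1-\gamma)/\sqrt n$. Convexity gives $I(\gamma+\epsilon)\le I(\gamma)+k/\sqrt n$. Applying \cref{lem:upper} at $\gamma+\epsilon$ proves the first claim.

For the second, take the majority of three independent runs of a randomized tree that is optimal for $\frac23$. This is correct with probability at least $\frac{20}{27}$ on every input. By subadditivity of entropy, $I(\frac{20}{27})\le3I(\frac23)$. Convexity then gives $I(\frac23+\epsilon)\le(1+27\epsilon)I(\frac23)$ for $0\le\epsilon\le\frac2{27}$. Apply \cref{lem:upper} at $\frac23+\epsilon$ with $\epsilon=2/(27\sqrt n)$, and note that $(n+13.5\sqrt n)(1+2/\sqrt n)\le n+43\sqrt n$.
\end{proof}

\section{Size up to a Constant Factor}\label{sec:const}

\subsection{Proof Overview}

For all but finitely many $\gamma$, an optimal randomized tree lies inside a segment $R_u=R^*+u\Delta$ whose members are $(\gamma+u)$-correct. We process the copies in shrinking blocks and choose $u$ proportional to the current balance. Because this rule is linear, surpluses and deficits cancel in expectation.

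The rule stabilizes the balance if the cost responds to $u$ roughly as it does under $\mu^*$. On other inputs it may fail to do so. But such inputs lead, with high probability, to an exponentially small fraction of the leaves for the first block. At those leaves we can afford to read all the remaining copies in full.

\subsection{Regular Success Probabilities}

\begin{definition}
A value $\gamma\in(0,1)$ is \emph{regular} if there are $\delta>0$, a randomized tree $R^*$ optimal for $\gamma$, and a vector $\Delta$ with the following property. For all $|u|\le\delta$, the vector $R_u=R^*+u\Delta$ is a $(\gamma+u)$-correct randomized tree.
\end{definition}

\begin{lemma}\label{lem:regular}
All but finitely many $\gamma\in(0,1)$ are regular. If $I$ is affine in a neighborhood of $\gamma$, then $\gamma$ is regular.
\end{lemma}
\begin{proof}
For each $\gamma$, choose an optimal $R^\gamma$. Its \emph{pattern} consists of its support and the set of $\nu\in\cP$ with $\suc^\nu(R^\gamma)=\gamma$. There are finitely many patterns, so all but finitely many $\gamma$ share their pattern with some $\gamma'\ne\gamma$. For such a $\gamma$, put
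\[
\Delta=\frac{R^{\gamma'}-R^\gamma}{\gamma'-\gamma}.
\]
The entries of $\Delta$ sum to $0$ and vanish outside $\supp R^\gamma$. So $R^\gamma+u\Delta$ is a randomized tree for small $|u|$. Its success probability is exactly $\gamma+u$ under each $\nu$ in the pattern. Under every other $\nu\in\cP$ it exceeds $\gamma+u$ for small $|u|$, by continuity.

If $I$ is affine on $[\gamma-\delta,\gamma+\delta]$, take $R^*=(R^{\gamma+\delta}+R^{\gamma-\delta})/2$ and $\Delta=(R^{\gamma+\delta}-R^{\gamma-\delta})/(2\delta)$.
\end{proof}

For the rest of this section, fix a regular $\gamma$ with $I=I(\gamma)>0$, and fix $R^*$, $\Delta$, and $\delta$ as in the definition. Use the costs $c(T,x)$ of \cref{sec:costs}. Every $R_u$ is supported within $\supp R^*$, so the costs that occur are bounded. Define
\[
b(\nu)=\sum_{T\in\supp R^*}\Delta_T\E_{x\sim\nu}[c(T,x)],
\qquad
\beta=b(\mu^*)=\sum_{T\in\supp R^*}\Delta_T\,\info^{\mu^*}(T).
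\]
By \cref{lem:cost}, for every $\nu\in\cP$ and $|u|\le\delta$,
\begin{equation}\label{eq:response}
\E_{T\sim R_u,\,x\sim\nu}[c(T,x)]\le I+u\,b(\nu).
\end{equation}
We have $\beta>0$. Indeed, running $R_\delta$ with probability $\gamma/(\gamma+\delta)$ and making no queries otherwise is $\gamma$-correct. Hence $I\le\frac{\gamma}{\gamma+\delta}(I+\delta\beta)$, that is, $\beta\ge I/\gamma$.

For $T\in\supp R^*$ and a leaf $\ell$ of finite cost, put
\[
g(T,\ell)=\frac{\Delta_T}{R^*_T}\Big(-\log\mu^*(\ell)-\info^{\mu^*}(T)\Big).
\]
This statistic is bounded, and it satisfies
\begin{equation}\label{eq:stat}
\E_{x\sim\mu^*}[g(T,L_T(x))]=0\ \text{ for each }T,
\qquad
\E_{T\sim R^*,\,x\sim\nu}[g(T,L_T(x))]=b(\nu)-\beta.
\end{equation}
By \cref{fact:hoeffding}, there is a constant $\kappa>0$ such that for all $m\ge1$ and all $T_1,\dots,T_m\in\supp R^*$,
\begin{equation}\label{eq:rare}
\Pr_{x\sim(\mu^*)^m}\Big[\,\Big|\sum_{l=1}^m g(T_l,L_{T_l}(x_l))\Big|>\frac{\beta m}{28}\Big]\le2^{1-\kappa m}.
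\end{equation}

\subsection{The Algorithm and Its Size}

Set $\eta=7/(8\beta)$, $w=\min\{I,\delta/\eta\}$, and $\theta=\min\{1/4,\kappa/(2k)\}$. Let $n\ge1/\theta$, and let $J\ge1$ be the largest integer with $2^J-1\le\theta n$. Partition the copies uniformly at random into blocks $B_0,\dots,B_J$ of sizes
\[
m_0=n-(2^J-1),\qquad m_j=2^{J-j}\quad(1\le j\le J).
\]
These sizes are strictly decreasing, and $m_{j+1}\ge\theta m_j/4$ for all $j<J$.

\paragraph{The basic algorithm.} Start with $W_0=0$. For $j=0,\dots,J-1$, do the following.
\begin{enumerate}[noitemsep]
\item Put $u_j=\eta W_j/m_j$, and sample $T_l\sim R_{u_j}$ independently for $l\in B_j$. Form the weighted tree that runs each $T_l$ on $x_l$ in turn.
\item Call a leaf of this tree \emph{affordable} if its cost is at most $W_j+m_jI+wm_{j+1}$. If no leaf is affordable, stop.
\item Prune the tree to its affordable leaves and run it to obtain the outputs for $B_j$. If the leaf reached has cost $C_j$, put $W_{j+1}=\min\{W_j+m_jI-C_j,\ wm_{j+1}\}$.
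\end{enumerate}
Copies that were not processed receive arbitrary outputs. By construction $|W_j|\le wm_j$, so $|u_j|\le\delta$ and step 1 is well defined. We say that block $j$ \emph{overflows} if the leaf that the input reaches in the unpruned tree is not affordable.

\paragraph{The full algorithm.} Run the basic algorithm with one change. If block $0$ ends at a leaf $(\ell_l)_{l\in B_0}$ with
\[
\Big|\sum_{l\in B_0}g(T_l,\ell_l)\Big|>\frac{\beta m_0}{28},
\]
then \emph{exit}: keep the outputs for $B_0$, read all the other copies in full, and give valid outputs for them. For any fixed input and randomness, each copy that the basic algorithm answers correctly is also answered correctly by the full algorithm.

\begin{lemma}\label{lem:size}
Every choice of the randomness of the full algorithm gives a tree of size at most $3\cdot2^{nI}$.
\end{lemma}
\begin{proof}
In the basic algorithm, the total cost after block $j$ is at most
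\[
(m_0+\dots+m_j)I-W_{j+1}\le(m_0+\dots+m_j)I+wm_{j+1}\le nI.
\]
By \cref{lem:kraft}, its tree has at most $2^{nI}$ leaves.

A leaf of block $0$ at which we exit has cost at most $nI$. In the unpruned tree it therefore has probability at least $2^{-nI}$ under $(\mu^*)^{m_0}$. By \eqref{eq:rare}, there are at most $2^{nI+1-\kappa m_0}$ such leaves. Each is extended to $2^{k(n-m_0)}$ leaves, and $k(n-m_0)\le k\theta n\le\kappa n/2\le\kappa m_0$. So exiting contributes at most $2\cdot2^{nI}$ leaves.
\end{proof}

\subsection{The Success Probability}

We write $\negl(m)$ for a quantity bounded in absolute value by $Ke^{-m/K}$, for a constant $K$ that depends only on $f$, $\cP$, $\gamma$, and the choices fixed above. Note that $m\cdot\negl(m)=\negl(m)$. Since the block sizes are distinct integers, we also have $\sum_{h\le j}\negl(m_h)=\negl(m_j)$.

\begin{lemma}\label{lem:success}
The full algorithm has per-copy success $\gamma-O(1/n)$.
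\end{lemma}
\begin{proof}
Fix $\nu_1,\dots,\nu_n\in\cP$ and a copy $i$. Let $\bar b$ be the average of $b(\nu_l)$ over all copies, and let $\bar b_j$ be its average over $B_j$.

\medskip\noindent\emph{Case 1: $|\bar b-\beta|>\beta/14$.}
Block $0$ uses $R^*$. By \cref{fact:hoeffding}, \cref{lem:cost}, and \eqref{eq:stat}, the following all hold except with probability $\negl(n)$:
\begin{itemize}[noitemsep]
\item block $0$ does not overflow;
\item $|\bar b_0-\bar b|\le\beta/56$;
\item the average of $g(T_l,L_{T_l}(x_l))$ over $B_0$ is within $\beta/56$ of $\bar b_0-\beta$.
\end{itemize}
When they hold, that average exceeds $\beta/14-2\beta/56=\beta/28$ in absolute value, and the algorithm exits. Copy $i$ is then answered by $T_i\sim R^*$ if $i\in B_0$, and is answered correctly otherwise. Its success probability is at least $\gamma-\negl(n)$.

\medskip\noindent\emph{Case 2: $|\bar b-\beta|\le\beta/14$.}
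Here it suffices to analyze the basic algorithm. We show that for each $j$,
\begin{equation}\label{eq:perblock}
\Pr[\text{output $i$ is valid}\mid i\in B_j]\ge\gamma-\negl(m_j).
\end{equation}
Since $\Pr[i\in B_j]=m_j/n$ and $\sum_jm_j\negl(m_j)=O(1)$, this will prove the lemma. The bound is trivial for $j=J$, because $m_J=1$. So let $j<J$.

Call block $h$ \emph{balanced} if $|\bar b_h-\beta|\le\beta/7$. Given $i\in B_j$, the set $B_h\setminus\{i\}$ is a uniformly random subset of $[n]\setminus\{i\}$ of fixed size. The contribution of copy $i$ changes $\bar b_h$ and $\bar b$ by only $O(1/m_h)$. By \cref{fact:hoeffding}, block $h$ is unbalanced with probability $\negl(m_h)$. Thus blocks $0,\dots,j$ are all balanced except with probability $\negl(m_j)$. Fix a partition with this property and with $i\in B_j$. The numbers
\[
\rho_h=1-\eta\bar b_h\qquad(0\le h\le j)
\]
are now constants, and they lie in $[0,\frac14]$.

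Let $A_h$ be the event that none of the blocks $0,\dots,h-1$ overflows. Take $h\le j$, and condition on any outcome of the earlier blocks in which $A_h$ holds. Put
\[
Y=W_h+m_hI-\sum_{l\in B_h}c(T_l,x_l).
\]
Block $h$ overflows exactly when $Y<-wm_{h+1}$, and otherwise $W_{h+1}=\min\{Y,wm_{h+1}\}$. By \eqref{eq:response},
\[
\E Y\ge W_h-u_hm_h\bar b_h=\rho_hW_h.
\]
Moreover $|\rho_hW_h|\le wm_{h+1}/2$. For $h=0$ this holds because $W_0=0$, and for $h\ge1$ because $|W_h|\le wm_h=2wm_{h+1}$.

Let $Y'=Y-\E Y+\rho_hW_h$, so that $Y'\le Y$ and $\E Y'=\rho_hW_h$. We always have $|Y'|=O(m_h)$. By \cref{fact:hoeffding}, $|Y'|\le wm_{h+1}$ except with probability $\negl(m_h)$. Consequently block $h$ overflows with probability $\negl(m_h)$. Since $Y$ is negative on overflow, we also have
\[
\E[W_{h+1}\mathbf 1_{A_{h+1}}]\ge\E\min\{Y,wm_{h+1}\}\ge\E\min\{Y',wm_{h+1}\}\ge\rho_hW_h-\negl(m_h).
\]

Now average over the earlier blocks, keeping the partition fixed, and write $e_h=\E[W_h\mathbf 1_{A_h}]$. We get $e_0=0$ and $e_{h+1}\ge\rho_he_h-\negl(m_h)$. As $0\le\rho_h\le1$, it follows that $e_j\ge-\negl(m_j)$. We also get $\Pr[A_{j+1}]\ge1-\negl(m_j)$.

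On $A_j$, the output $T_i(x_i)$ is valid with conditional probability at least $\gamma+u_j$. The algorithm gives this output unless block $j$ overflows. Its success probability on copy $i$ is therefore at least
\[
\E[(\gamma+u_j)\mathbf 1_{A_j}]-\negl(m_j)=\gamma\Pr[A_j]+\frac{\eta e_j}{m_j}-\negl(m_j)\ge\gamma-\negl(m_j).
\]
This proves \eqref{eq:perblock}.
\end{proof}

\subsection{Proof of the Constant-Factor Theorem}

\begin{proposition}\label{prop:regular}
If $\gamma$ is regular, then $S_n(\gamma)=O(2^{nI(\gamma)})$.
\end{proposition}
\begin{proof}
By \cref{lem:size,lem:success}, there is a constant $K_0$ such that, for every $n\ge1$, size $3\cdot2^{nI}$ suffices for per-copy success $\gamma-K_0/n$. (For $n<1/\theta$, enlarge $K_0$ and make no queries.) Put $t=\lceil K_0/(1-\gamma)\rceil$. If $n\le t$, read everything. Otherwise, read $t$ uniformly chosen copies in full and use the algorithm above on the other $n-t$. The size is at most $3\cdot2^{kt}\cdot2^{nI}$, and each copy succeeds with probability at least
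\[
\frac tn+\frac{n-t}{n}\Big(\gamma-\frac{K_0}{n-t}\Big)=\gamma+\frac{t(1-\gamma)-K_0}{n}\ge\gamma.\qedhere
\]
\end{proof}

\constamort*
\begin{proof}
Combine \cref{lem:lower}, \cref{lem:regular}, and \cref{prop:regular}.
\end{proof}

\section{The Exact Second-Order Term}\label{sec:second}

In this section $\cP=\{\mu\}$, and the cost of a leaf is its surprisal under $\mu$. We fix $\gamma\in(0,1)$ with $I=I(\gamma)>0$. The function $I(\cdot)$ is the value of a linear program whose constraint depends linearly on $\gamma$, so it is piecewise linear. If $\lambda_-=\lambda_+$, it is affine near $\gamma$, and part (i) of \cref{thm:second} follows from \cref{lem:lower}, \cref{lem:regular}, and \cref{prop:regular}. From now on assume $\lambda_-<\lambda_+$. Convexity and $I(0)=0$ give $\lambda_->0$.

By convexity, every deterministic tree $T$ satisfies
\begin{equation}\label{eq:support}
\lambda_\pm\,\suc^\mu(T)-\info^\mu(T)\le\lambda_\pm\gamma-I
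\end{equation}
for both signs. Equality holds for both signs exactly when $\suc^\mu(T)=\gamma$ and $\info^\mu(T)=I$. We call such a tree \emph{tight}. An optimal randomized tree attains equality on average, so every tree in its support is tight. Let $T^*$ be a tight tree whose surprisal has the least variance $\sigma^2$.

If $\sigma=0$, then $T^*$ has exactly $2^I$ leaves of positive probability. Pruning the other leaves and running the result on each copy gives $S_n(\gamma)\le2^{nI}$, which matches \cref{lem:lower}. So assume $\sigma>0$.

\subsection{Proof Overview}

Define
\[
\varphi(t)=\min\Big\{\frac t{\lambda_-},\frac t{\lambda_+}\Big\},
\qquad
\Psi(\alpha)=\E\varphi(\alpha-\sigma Z).
\]
The function $\varphi$ is concave, strictly increasing, positively homogeneous, and $(1/\lambda_-)$-Lipschitz. So $\Psi$ is continuous and strictly increasing, with $\Psi(0)<0$. Its unique zero is $z\sigma$, with $z$ as in \cref{thm:second}.

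Informally, a surplus of $t$ bits is worth $\varphi(t)$ additional correct answers. With a budget of $nI+\alpha\sqrt n$ bits, the best expected number of correct answers should then be about $n\gamma+\Psi(\alpha)\sqrt n$. The next two lemmas prove the two directions that we need, and together they complete the proof of \cref{thm:second}.

\subsection{Upper Bound on the Second-Order Term}

\begin{lemma}
If $\alpha>z\sigma$, then $\log S_n(\gamma)\le nI+\alpha\sqrt n+o(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $n$ be large and $m=\lceil n^{2/3}\rceil$. Permute the copies uniformly at random, so that all of them have the same success probability. Consider the tree that runs $T^*$ on each of the first $n-m$ copies. For a leaf of cost $C$, put $W=(n-m)I+\alpha\sqrt n-C$. Prune the tree to the leaves with $|W|\le n^{3/5}$, and run it. By \cref{fact:hoeffding}, the input is diverted with probability $e^{-\Omega(n^{1/5})}$.

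At the leaf reached, set $\gamma'=\gamma+\varphi(W)/m$. Since $|W|/m\to0$ and $I(\cdot)$ is affine on each side of $\gamma$, we have $I(\gamma')=I+W/m$. Solve the last $m$ copies using \cref{lem:upper} at $\gamma'$ with $\epsilon=1/\sqrt m$. This takes at most $2^{mI+W+k\sqrt m}$ leaves. Summing over the leaves of the first stage, the total size is at most
\[
\sum 2^{nI+\alpha\sqrt n-C+k\sqrt m}\le2^{nI+\alpha\sqrt n+k\sqrt m}.
\]

The expected number of correct answers is at least $n\gamma+\E\varphi(W)-\sqrt m-o(1)$, where $W$ is evaluated in the unpruned tree. The variables $W/\sqrt n$ converge in distribution to $\alpha-\sigma Z$ and have bounded second moments. Hence $\E\varphi(W)=(\Psi(\alpha)+o(1))\sqrt n$. As $\Psi(\alpha)>0$, the expected number of correct answers is at least $n\gamma$ for large $n$.
\end{proof}

\subsection{Lower Bound on the Second-Order Term}

\begin{lemma}
If $0<\alpha<z\sigma$, then $\log S_n(\gamma)>nI+\alpha\sqrt n$ for all large $n$.
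\end{lemma}
\begin{proof}
We view a tree for one copy as a strategy in a finite decision process. A nonterminal \emph{state} is a partial assignment $v$ with $\mu(v)>0$. A \emph{move} at $v$ either queries a new bit or outputs some $y$. The latter leads to the terminal state $(v,y)$, which has success $\Pr_\mu[y\in f(x)\mid v]$ and cost $-\log\mu(v)$.

Let $V_\pm(s)$ be the largest expected terminal value of $\lambda_\pm\cdot\text{success}-\text{cost}$ over all strategies that start at the state $s$. By \eqref{eq:support} and the existence of tight trees, $V_\pm(\emptyset)=\lambda_\pm\gamma-I$. A move from $s$ to a random state $s'$ has \emph{regrets} $V_\pm(s)-\E V_\pm(s')\ge0$. Call the move \emph{wasteful} if either regret is positive. Define functions $A$ and $G$ on states by solving the two equations
\[
V_\pm=\lambda_\pm A-G.
\]
At a terminal state, $A$ is the success and $G$ is the cost. The \emph{variance} of a move is the variance of $G(s')$.

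Suppose that the lemma fails for infinitely many $n$, and consider only those $n$. By averaging, there is a deterministic tree $D$ of size $S\le2^{nI+\alpha\sqrt n}$ whose expected number of correct answers under $\mu^n$ is at least $n\gamma$. A run of $D$ is a sequence of at most $(k+1)n$ moves, each made on one copy. By \cref{fact:indep}, each move has the same transition probabilities as in the single-copy process, given the entire history.

\medskip\noindent\emph{Step 1: an identity for each run.}
Let $P$ and $C$ be the sums of the terminal successes and costs of the $n$ copies. Then $\E P\ge n\gamma$, and $C$ is the surprisal of the leaf of $D$. So $\E C\le\log S$. Also $\Pr[C>\log S+t]\le2^{-t}$, which gives $\E(C-\log S)^+=O(1)$.

Let $M^A$ and $M^G$ be the final values of the martingales that start at $0$ and, at each move, gain $A(s')-\E A(s')$ and $G(s')-\E G(s')$ respectively. Let $r_\pm\ge0$ be the total regrets of the run. Summing the changes of $V_\pm$ over all moves gives
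\[
\lambda_\pm P-C=n(\lambda_\pm\gamma-I)+\lambda_\pm M^A-M^G-r_\pm,
\]
that is,
\begin{equation}\label{eq:identity}
\lambda_\pm(P-n\gamma-M^A)=C-nI-M^G-r_\pm.
\end{equation}
Using both signs, we get $P-n\gamma-M^A\le\varphi(C-nI-M^G)$. Taking expectations yields
\begin{equation}\label{eq:nonneg}
0\le\E\varphi(\alpha\sqrt n-M^G)+O(1).
\end{equation}
Taking expectations directly in \eqref{eq:identity} gives $\E r_\pm\le\alpha\sqrt n$. The single-copy process has finitely many moves, so the number $N$ of wasteful moves in the run satisfies $\E N=O(\sqrt n)$.

\medskip\noindent\emph{Step 2: the total variance is large.}
Consider a single-copy tree that makes a wasteful move with probability $0$. It attains equality in \eqref{eq:support} for both signs, so it is tight. Along its run, $V_+$ and $V_-$ are martingales, and hence so is $G$. The expected sum of the variances of its moves is therefore the variance of its surprisal, which is at least $\sigma^2$.

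Give each move a \emph{price} equal to its variance, plus $\Lambda$ if it is wasteful. There are finitely many single-copy trees, so for a large enough constant $\Lambda$, every one of them has expected total price at least $\sigma^2$. Let $U(s)$ be the least expected remaining price from the state $s$. Then $U(\emptyset)\ge\sigma^2$.

During the run of $D$, consider the price paid so far plus the sum of $U$ over the current states of the copies. This is a submartingale with bounded increments and $O(n)$ steps. It starts at a value of at least $n\sigma^2$. It ends at $Q+\Lambda N$, where $Q$ is the sum of the variances of all moves made. By Azuma's inequality, $Q+\Lambda N\ge n\sigma^2-n^{2/3}$ with probability $1-o(1)$. By Markov's inequality, $N\le n^{2/3}$ with probability $1-o(1)$. So $Q\ge n\sigma^2-O(n^{2/3})$ with probability $1-o(1)$.

\medskip\noindent\emph{Step 3: the Gaussian limit.}
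Stop the martingale for $G$ when the sum of the variances first reaches $n\sigma^2$, or at the end of the run if it never does. Call the stopped value $M'$. Its sum of conditional variances is at most $n\sigma^2+O(1)$, and after division by $n$ it converges in probability to $\sigma^2$, by Step 2. By \cref{fact:clt}, $M'/\sqrt n$ converges in distribution to $\sigma Z$. Its second moment is bounded.

Given the history up to the stopping time, $M^G$ has mean $M'$. Since $\varphi$ is concave, Jensen's inequality gives
\[
\E\varphi(\alpha\sqrt n-M^G)\le\E\varphi(\alpha\sqrt n-M')=(\Psi(\alpha)+o(1))\sqrt n.
\]
As $\Psi(\alpha)<0$, this contradicts \eqref{eq:nonneg}.
\end{proof}

\section{Optimality of the Bounds}\label{sec:opt}

\optimality*

\begin{proof}[Proof of (a)]
Let $f(x_0,y)=x_0\wedge(y_1\oplus\dots\oplus y_m)$. Under $\mu$, the bit $x_0$ is $1$ with probability $p\in(0,\frac12]$, and $y$ is uniform and independent of $x_0$. Reading $y$ only when $x_0=1$ shows that $0<I(1)\le1+pm$. Among $n$ copies, let $N\sim\mathrm{Bin}(n,p)$ count those with $x_0=1$. We will choose $p$ and an integer $t\ge0$ such that
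\begin{equation}\label{eq:choice}
\E(N-t)^+>2\epsilon n
\qquad\text{and}\qquad
\frac{t+1/2}{p}>n+\frac1{1400\epsilon}.
\end{equation}

First we show that this suffices. Take a tree of size at most $2^{(t+1/2)m}$, and let $F$ be the number of copies whose string $y$ it reads in full. A leaf with $F>t$ has probability at most $2^{-(t+1)m}$, so $\Pr[F>t]\le2^{-m/2}$. Given the leaf and all the bits $x_0$, a copy with $x_0=1$ and an unread bit of $y$ is answered wrongly with probability $\frac12$. The expected number of errors is thus at least
\[
\tfrac12\E(N-F)^+\ge\tfrac12\big(\E(N-t)^+-n2^{-m/2}\big),
\]
which exceeds $\epsilon n$ for large $m$. Hence $\log S_n(1-\epsilon)>(t+\frac12)m$. For large $m$, this is at least $(n+\frac1{1400\epsilon})(1+pm)$, as required.

If $\epsilon n\le\frac1{32}$, then \eqref{eq:choice} holds with $p=4\epsilon$ and $t=0$. Otherwise, take
\[
v=\lceil(24\epsilon n)^2\rceil,\qquad p=v/n,\qquad t=v+\lfloor\sqrt v/16\rfloor.
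\]
Then $(24\epsilon n)^2\le v\le3(24\epsilon n)^2$, so $p\le1728\epsilon^2n\le\frac12$ and $\sqrt v\le42\epsilon n$. The variable $N-v$ has mean $0$ and variance $V\ge v/2\ge\frac12$. Its fourth moment is at most $3V^2+V\le5V^2$. H\"older's inequality gives $\E|N-v|\ge\sqrt{V/5}\ge\sqrt{v/10}$. Therefore
\[
\E(N-t)^+\ge\Big(\frac1{2\sqrt{10}}-\frac1{16}\Big)\sqrt v>2\epsilon n.
\]
Finally, $\lfloor s\rfloor+\frac12\ge s/2$ for all $s\ge0$, so $(t+\frac12)/p\ge n+n/(32\sqrt v)\ge n+1/(1344\epsilon)$.
\end{proof}

\begin{proof}[Proof of (b)]
The inputs are the pairs $(x,x')\in\{0,1\}^6\times\{0,1\}^6$ in which one string is zero and the other has Hamming weight two. Let $f(x,x')=1$ if $x\ne0$, and $f(x,x')=0$ otherwise. Let $\mu$ be uniform on these $30$ inputs.

We may permute the bits within each string, and we may swap the strings while negating the output. These symmetries preserve $f$, and a random one maps any fixed input to a sample from $\mu$. Applying them independently to each copy shows that $S_n(\gamma)$ is the same for worst-case inputs as for $\mu$. By \cref{cor:sqrt}, the two information complexities at $\frac23$ are then equal too. It remains to analyze $\cP=\{\mu\}$.

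In any tree, follow the path on which every answer is $0$. By symmetry, assume that it ends with output $0$, and suppose that it queries $a$ bits of $x$. For $j\le a$, the input leaves this path at its $j$th query to $x$ with probability $p_j=(6-j)/30$. So the success probability is at most $s_a=\frac12+p_1+\dots+p_a$. The information cost is at least the entropy $H_a$ of the distribution $(p_1,\dots,p_a,1-p_1-\dots-p_a)$. Both bounds are attained by the tree that reads the first $a$ bits of $x$ until it sees a $1$. Since $p_6=0$, it suffices to consider $a\le5$.

Let $h$ be the binary entropy function. By the chain rule,
\[
\frac{H_j-H_{j-1}}{s_j-s_{j-1}}=\frac{h(\pi_j)}{\pi_j},
\qquad\text{where }\pi_j=\frac{p_j}{1-p_1-\dots-p_{j-1}}.
\]
The values $\pi_1,\dots,\pi_5$ are $\frac16,\frac4{25},\frac17,\frac19,\frac1{16}$. They are strictly decreasing, so the slopes $h(\pi_j)/\pi_j$ are strictly increasing. Hence on $[\frac12,1]$ the function $I$ is the linear interpolation of the points $(s_a,H_a)$. It has a corner at $s_1=\frac23$, with value $h(\frac16)$.

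If $\sigma$ were $0$, a tight tree would have $2^{h(1/6)}$ leaves of positive probability. This number lies strictly between $1$ and $2$, so $\sigma>0$. The claim now follows from \cref{thm:second}.
\end{proof}

\begin{proof}[Proof of (c)]
A leaf that reads all $k$ bits has surprisal $k$, and every other leaf has success probability $\frac12$. So $I(\gamma)=k(2\gamma-1)$ on $[\frac12,1]$. Let $n=3t+1$, and take a deterministic tree of size $S=S_n(\frac23)$ or less whose expected number of correct answers is at least $2n/3$. The number $F$ of copies that it reads in full has $\E F\ge n/3=t+\frac13$. Also $\Pr[F\ge j]\le S\,2^{-jk}$. Hence
\[
\frac13\le\E(F-t)^+\le S\sum_{j>t}2^{-jk}\le2S\cdot2^{-(t+1)k}.
\]
Since $(t+1)k=nI(\frac23)+2k/3$, the claim follows.
\end{proof}

\begin{thebibliography}{ZYW97}

\bibitem[ABB26]{ABB26}
A.~Agarwal, S.~Ben-David, and E.~Blais. The information complexity of decision trees. arXiv:2609.12164, 2026.

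\bibitem[AG19]{AG19}
A.~Arlotto and I.~Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems} 9(3), 2019.

\bibitem[BB25]{BB25}
S.~Ben-David and E.~Blais. Direct product theorems for randomized query complexity. arXiv:2512.08268, 2025.

\bibitem[BEO26]{BEO26}
D.~Belov, A.~Erkhov, and P.~Osinenko. How many queries can we save in a direct product? arXiv:2612.33772, 2026.

\bibitem[BR11]{BR11}
M.~Braverman and A.~Rao. Information equals amortized communication. \emph{FOCS}, 2011.

\bibitem[Bra15]{Bra15}
M.~Braverman. Interactive information complexity. \emph{SIAM Journal on Computing} 44(6), 2015.

\bibitem[BW20]{BW20}
P.~Bumpensanti and H.~Wang. A re-solving heuristic with uniformly bounded loss for network revenue management. \emph{Management Science} 66(7), 2020.

\bibitem[Dru12]{Dru12}
A.~Drucker. Improved direct product theorems for randomized query complexity. \emph{Computational Complexity} 21(2), 2012.

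\bibitem[HH80]{HH80}
P.~Hall and C.~C.~Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58(301), 1963.

\bibitem[JK12]{JK12}
S.~Jasin and S.~Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. \emph{Mathematics of Operations Research} 37(2), 2012.

\bibitem[Lin52]{Lin52}
D.~V.~Lindley. The theory of queues with a single server. \emph{Proceedings of the Cambridge Philosophical Society} 48(2), 1952.

\bibitem[Sur24]{Sur24}
D.~Suruga. Direct sum theorems beyond query complexity. arXiv preprint, 2024.

\bibitem[Sur26]{Sur26}
D.~Suruga. Zero-error expectation equals amortized query complexity. arXiv:2608.04152, 2026.

\bibitem[Top79]{Top79}
F.~Tops{\o}e. Information-theoretical optimization techniques. \emph{Kybernetika} 15(1), 1979.

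\bibitem[ZYW97]{ZYW97}
Z.~Zhang, E.-H.~Yang, and V.~K.~Wei. The redundancy of source coding with a fidelity criterion, Part I: Known statistics. \emph{IEEE Transactions on Information Theory} 43(1), 1997.

\end{thebibliography}

\end{document}
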